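# Differential equations propagate from open sets of $s$-harmonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ilmavirta and Mönkkönen proved that $f=0$ if, on some open set, $(-\Delta)^sf=0$ and $f$ solves a homogeneous constant coefficient equation. We treat variable coefficients and analytic right-hand sides. Every linear equation with entire coefficients that $f$ satisfies on such a set holds on all of $\mathbb R^n$. For real-analytic coefficients we prove a local version, valid for a large class of nonlocal operators. We deduce vanishing theorems containing that of Ilmavirta and Mönkkönen, and a uniqueness theorem for interior tomography.

## 1. Known and new results

Throughout, $n\ge1$, $s\in(-n/2,\infty)\setminus\mathbb Z$, and $V$ is a nonempty open set. *Analytic* means real analytic, and *entire* means holomorphic on $\mathbb C^n$. Differential operators are linear and may have complex coefficients. We use the classes of [IM]:
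$$\mathcal X_s=\bigcup_{r\in\mathbb R}H^r(\mathbb R^n)\quad(s>-n/4),\qquad \mathcal X_s=\mathscr O_C'(\mathbb R^n)\quad(s\le -n/4).$$
Here $\mathscr O_C'$ is the space of rapidly decreasing distributions.

### Previous work

If $f\in\mathcal X_s$ and $f=(-\Delta)^sf=0$ in $V$, then $f=0$. This *antilocality* goes back to Riesz [R]; see [GSU, CMR] for this generality. Liess [Li] proved antilocality for fractional powers of elliptic operators with analytic coefficients. Recent work treats sums of fractional powers [FL, LL] and Lévy operators [BS]. These results enlarge the class of nonlocal operators, but still require the function to vanish in $V$.

The best result I know that relaxes this requirement is the following.

**Theorem IM** ([IM, Theorem 1.1]). *Let $f\in\mathcal X_s$ and let $Q\neq0$ be a polynomial. If $(-\Delta)^sf=Q(D)f=0$ in $V$, then $f=0$.*

Its proof commutes $Q(D)$ with $(-\Delta)^s$, so it needs constant coefficients.

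### New results

**Theorem A.** *Let $P$ be any differential operator with entire coefficients, let $h$ be analytic on $\mathbb R^n$, and let $f\in\mathcal X_s$. If*
$$(-\Delta)^sf=0\quad\text{and}\quad Pf=h\qquad\text{in }V,\tag{1}$$
*then $Pf=h$ on all of $\mathbb R^n$.*

There is no condition on the characteristics of $P$, or on the growth of its coefficients or of $h$.

Let $\operatorname{Char}P\subset T^*\Omega\setminus0$ be the zero set of the principal symbol of an operator $P$ on $\Omega$. We say that $P$ satisfies the *bracket condition* if the smooth functions vanishing on $\operatorname{Char}P$, together with their iterated Poisson brackets, have no common zero in $T^*\Omega\setminus 0$. This holds for all elliptic operators, including $P=1$. It also holds for $\sum X_j^2$ plus lower order terms, when the real vector fields $X_j$ satisfy Hörmander's condition.

**Theorem B.** *Let $f\in\mathcal X_s$ satisfy (1), with $h$ analytic on $\mathbb R^n$. Then $f=0$ in each of the following cases.*

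1. *$P=L\,Q(D)$, where $Q\ne0$ is a polynomial, and $L$ has analytic coefficients on $\mathbb R^n$ and satisfies the bracket condition.*
2. *$f$ has compact support, $P$ has entire coefficients, and some fixed $\xi_0\in\mathbb R^n\setminus0$ is noncharacteristic for $P$ at every point.*

*In case 1 with $L$ elliptic, it suffices that $(-\Delta)^sf$ be smooth near one point of $V$ and vanish there to infinite order.*

Theorem IM is the special case $L=1$, $h=0$. The last sentence of Theorem B likewise contains [IM, Theorem 1.2]. Case 1 covers $-\Delta+q$ for every analytic $q$. Case 2 covers the wave, heat and Schrödinger operators with arbitrary entire lower order terms.

Case 1 follows from a theorem in which the nonlocal operator may also have variable coefficients. Let $\Psi^\mu_{\rm ev}$ denote the classical analytic pseudodifferential operators of order $\mu$ with even symbol (see §2.2). Elliptic examples are $(-\Delta)^s$, $(1-\Delta)^s$, and anisotropic stable operators whose symbol is even, analytic and nonzero off the origin.

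**Theorem C.** *Let $\mathcal M$ be an analytic manifold and $f\in\mathcal E'(\mathcal M)$. Let $A\in\Psi^\mu_{\rm ev}(\mathcal M)$ be elliptic, with $\mu\in\mathbb R\setminus2\mathbb Z$. Let $g$, $h$ and the coefficients of $P$ be analytic on a connected open set $\Omega\subset\mathcal M$. On $\Omega$ put*
$$v=Af-g,\qquad u=Pf-h.$$

*(a) If $u=v=0$ near $x_0\in\Omega$ on one side of a $C^2$ hypersurface through $x_0$, then $u=0$ near $x_0$. The hypersurface may be characteristic for $P$.*

*(b) If $P$ satisfies the bracket condition and $u=v=0$ in some $V\subset\Omega$, then $u=v=0$ in $\Omega$.*

For the X-ray transform $X_0$, equations with analytic coefficients propagate globally, with no condition on $P$.

**Theorem D.** *Let $n\geq2$, let $\Omega\supset V$ be open and convex, and let $f\in\mathcal E'(\Omega)$. Let $h$ and the coefficients of $P$ be analytic on $\Omega$. If $X_0f=0$ on all lines meeting $V$ and $Pf=h$ in $V$, then $Pf=h=0$ in $\Omega$. In particular, $f=0$ whenever $P$ is injective on $\mathcal E'(\Omega)$.*

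Uniqueness was known for constant coefficients with $h=0$ [IM], and for polynomial or analytic priors, which correspond to $P=1$ [YYJW, KKW].

### Sources of ideas

The identity (4) below underlies the elementary proofs of antilocality in [IM0, BS]. The use of analytic pseudodifferential calculus for antilocality is due to Liess. For elliptic $B$, Proposition 3 below is a statement of his type, and I claim no novelty for that case. Its point here is that $B$ may be arbitrarily degenerate. The Hilbert transform identity in §6 is a form of the Gelfand–Graev formula [GG], which is standard in interior tomography.

## 2. Standard tools

### 2.1. The fractional Laplacian

The space $\mathcal X_s$ is closed under differentiation, and its elements have locally integrable Fourier transforms. Each $f\in\mathcal X_s$ is a finite sum of derivatives of functions in $L^1(\langle x\rangle^{-n-2s}dx)$. Hence, for some $k$,
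$$|\langle f,\varphi\rangle|\le C\max_{|\gamma|\le k}\sup_x\langle x\rangle^{n+2s}|\partial^\gamma\varphi(x)|.\tag{2}$$

For integers $N\ge0$ let $\rho_N=\operatorname{f.p.}|x|^{-n-2s-2N}$. Finite parts are defined by analytic continuation in the exponent, and there are no poles because $s\notin\mathbb Z$. The Fourier transform of $\rho_N$ is a nonzero multiple of $|\xi|^{2s+2N}$. In particular, $(-\Delta)^sf=c\,\rho_0*f$ with $c\ne0$.

If $\Omega$ is a ball and $\chi\in C_c^\infty$ equals $1$ near $\overline\Omega$, then
$$(-\Delta)^s((1-\chi)f)\quad\text{is analytic in }\Omega.\tag{3}$$
Indeed, $\operatorname{Re}\sum(z_i-y_i)^2\ge c'\langle y\rangle^2$ for $y\in\operatorname{supp}(1-\chi)$ and complex $z$ near $\overline\Omega$. The convolution therefore extends holomorphically, by dominated convergence.

### 2.2. Analytic pseudodifferential operators

A classical analytic symbol of order $\mu$ is a formal sum $\sum_{j\ge0}a_j(x,\xi)$, with $a_j$ positively homogeneous of degree $\mu-j$ in $\xi$. Locally in $x$, all $a_j$ must extend holomorphically to one complex neighbourhood of $\{|\xi|=1\}$ and satisfy $|a_j|\le C^{j+1}j!$ there. The symbol is *even* if
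$$a_j(x,-\xi)=(-1)^ja_j(x,\xi)\quad\text{for all }j.$$
We allow $a_0=0$. Thus every analytic differential operator of order at most $2d$ belongs to $\Psi^{2d}_{\rm ev}$.

We use the following facts from [BK] and [T, Chapter V].

**(P1)** The kernel of such an operator $B$ is analytic off the diagonal, and $WF_A(Bv)\subset WF_A(v)$, where $WF_A$ is the analytic wave front set. Locally, and modulo analytic kernels, the calculus is closed under transposition, composition, analytic changes of variables, and taking parametrices of elliptic operators. The usual symbol formulas show that all these operations preserve evenness.

**(P2)** Let $B$ have order $-m$, with $m>n$. Its kernel $K$ is $C^k$ if $m>n+k$. For small $y$ and small $z\ne0$ it has the convergent pseudohomogeneous expansion
$$K(y+z,y)=\sum_{j\ge0}K_j(y,z)+J(y,z)\log|z|+K_*(y,z).$$
Here $J$ and $K_*$ are analytic near $(0,0)$, and $K_j$ is positively homogeneous of degree $m-n+j$ in $z$. All $K_j$ are holomorphic in one complex neighbourhood of $\{0\}\times S^{n-1}$, where $|K_j|\le C^{j+1}$.

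Moreover, $J=\sum J_j$, where $J_j$ is a homogeneous polynomial in $z$ of degree $m-n+j$, and $J=0$ if $m\notin\mathbb Z$. Up to a polynomial, $K_j+J_j\log|z|$ is the inverse Fourier transform of the $j$th term of the symbol, written in the variables $(y,\xi)$.

The Fourier transform preserves parity. So for an even operator, after moving polynomials into $K_*$, we have
$$K_j(y,-z)=(-1)^jK_j(y,z),\qquad J=0\ \text{ unless }m-n\in2\mathbb Z.$$

By (3) and (P1), a distribution $f\in\mathcal X_s$ is analytic on an open set if and only if $(-\Delta)^sf$ is analytic there.

### 2.3. Normal sets

For a closed set $F\subset\Omega$, let $\mathcal N(F)$ consist of the covectors $(x,\pm d\phi(x))$ such that $\phi$ is a real $C^2$ function, $d\phi(x)\ne0$, and $\phi|_F$ has a local maximum at $x\in F$. The following facts are in [H, §§8.4–8.6]. The bracket and invariance statements in (H3) go back to Bony.

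**(H1)** $\mathcal N(\operatorname{supp}v)\subset WF_A(v)$.

**(H2)** If $P$ has analytic coefficients, then $WF_A(f)\subset\operatorname{Char}P\cup WF_A(Pf)$.

**(H3)** If $F$ has a boundary point in $\Omega$, then $\mathcal N(F)\neq\emptyset$. The smooth functions vanishing on $\mathcal N(F)$ are closed under Poisson brackets. If $\Omega\subset\mathbb R^n$ and $\theta\cdot\xi=0$ on $\mathcal N(F)$, then every segment in $\Omega$ that is parallel to $\theta$ and meets $F$ lies in $F$.

**(H4)** If $f$ is tempered and $\hat f$ is supported in a closed cone $\Gamma$, then $WF_A(f)\subset\mathbb R^n\times\Gamma$.

## 3. Proof of Theorem A

We may assume $0\in V$. For $g\in\mathcal E'(\mathbb R^n)$ smooth near $0$, put $M_N(g)=\langle\rho_N,g\rangle$. In general these moments grow like $\delta^{-2N}$ when $g$ is analytic only in a ball of small radius $\delta$. The key point is that much more is true for $s$-harmonic functions, even after multiplication by an entire function.

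**Lemma 1.** *Let $f\in\mathcal X_s$ satisfy $(-\Delta)^sf=0$ near $0$, and let $a$ be entire. Let $R\geq1$, and let $\chi\in C_c^\infty$ equal $1$ near $\{|x|\le R\}$. Then*
$$\limsup_{N\to\infty}|M_N(\chi af)|^{1/N}\le R^{-2}.$$

*Proof.* For $|\beta|\le N$ we have $\partial^\beta|\xi|^{2s+2N}=q(\xi)|\xi|^{2s}$ with $q$ a polynomial. This holds in distributions, because both sides are homogeneous of degree greater than $-n$. Hence
$$x^\beta\rho_N=Q_{\beta,N}(D)\rho_0\qquad(|\beta|\le N)\tag{4}$$
for some polynomial $Q_{\beta,N}$. So $\langle x^\beta\rho_N,f\rangle$ is a linear combination of derivatives of $(-\Delta)^sf$ at $0$, and it vanishes.

Let $a_N$ be the Taylor polynomial of $a$ of degree $N$, and put $r_N=a-a_N$. Then $\langle a_N\rho_N,f\rangle=0$, and therefore
$$M_N(\chi af)=M_N(\chi r_Nf)-\langle f,(1-\chi)a_N\rho_N\rangle.\tag{5}$$

*The second term.* By Cauchy's estimates, the homogeneous part of $a$ of degree $j$ is bounded by $C(|x|/R)^j$. The same holds for each derivative of $a$. Thus $|\partial^\gamma a_N(x)|\le C_\gamma(N+1)(|x|/R)^N$ for $|x|\ge R$. It follows that
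$$|\partial^\gamma((1-\chi)a_N\rho_N)|\le C_\gamma(N+1)^{|\gamma|+1}R^{-2N}\langle x\rangle^{-n-2s}.$$
By (2), the second term of (5) is $O(N^{k+1}R^{-2N})$.

*The first term.* For every $\varepsilon>0$, the function $r_N$ and each of its derivatives are $O(\varepsilon^N)$ uniformly on compact subsets of $\mathbb C^n$. Since $f$ is analytic near $0$, it has a bounded holomorphic extension to some complex ball $\{|z|<2\delta\}$, with $2\delta<1$.

The homogeneous parts $g_{N,j}$ of $r_Nf$ then satisfy $|g_{N,j}(x)|\le C_\varepsilon\varepsilon^N(|x|/2\delta)^j$. The region $|x|<\delta$ contributes to $M_N(\chi r_Nf)$ the amount
$$\sum_{j\ge0}\frac{\delta^{2j-2s-2N}}{2j-2s-2N}\int_{S^{n-1}}g_{N,2j}\,d\omega=O(\varepsilon^N\delta^{-2N}).$$
Here we used that the denominators have modulus at least $2\operatorname{dist}(s,\mathbb Z)$. The remaining contribution is at most
$$C(N+1)^k\delta^{-2N}\|r_N\|_{C^k(\operatorname{supp}\chi)}=O(N^k\varepsilon^N\delta^{-2N}).$$
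Choosing $\varepsilon=\delta^2R^{-2}$ finishes the proof. ∎

*Proof of Theorem A.* Put $u=Pf-h$, which vanishes near $0$. Fix $R$ and $\chi$ as in Lemma 1, and let $T=R^2$. Define $w\in\mathcal E'(\mathbb R)$ by
$$\langle w,\phi\rangle=\langle\chi u,\ |x|^{-n-2s}\phi(|x|^2)\rangle.$$
It is supported in $[t_0,\infty)$ for some $t_0>0$. Its Cauchy transform $G(z)=\langle w,(t-z)^{-1}\rangle$ is holomorphic off $[t_0,\infty)$. For small $z$,
$$G(z)=\sum_{N\ge0}M_{N+1}(\chi Pf)z^N-\sum_{N\ge0}M_{N+1}(\chi h)z^N.\tag{6}$$
Write $Pf=\sum a_\alpha\partial^\alpha f$. Lemma 1 applies to each $\partial^\alpha f$, so the first series converges for $|z|<T$.

For the second series, put $S(t)=\frac12\int_{S^{n-1}}h(\sqrt t\,\omega)\,d\omega$. The spherical mean of $h$ is an even analytic function of the radius, so $S$ is holomorphic near $[0,T]$. Polar coordinates give
$$M_{N+1}(\chi h)=\operatorname{f.p.}\int_0^Tt^{-s-N-2}S(t)\,dt+O(T^{-N}).$$

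Let $\mathcal R=\{-\eta<\operatorname{Re}z<T,\ |\operatorname{Im}z|<\eta\}$, with $\eta$ so small that $S$ is holomorphic near $\overline{\mathcal R}$. Orient $\partial\mathcal R$ counterclockwise and take $0<\arg t<2\pi$. Then
$$\operatorname{f.p.}\int_0^Tt^{\lambda}S(t)\,dt=\frac1{e^{2\pi i\lambda}-1}\int_{\partial\mathcal R}t^{\lambda}S(t)\,dt\qquad(\lambda\notin\mathbb Z).$$
For $\operatorname{Re}\lambda>-1$ this follows by collapsing the contour onto $[0,T]$. The general case follows by analytic continuation.

So, up to a function holomorphic in $|z|<T$, the second series in (6) equals
$$\frac1{e^{-2\pi is}-1}\int_{\partial\mathcal R}\frac{t^{-s-1}S(t)}{t-z}\,dt.$$
This function is holomorphic in $\mathcal R$.

The germ of $G$ at $0$ therefore extends holomorphically to the convex set $\mathcal R'=\mathcal R\cap\{|z|<T\}$. The extension agrees with $G$ on the connected set $\mathcal R'\setminus[t_0,\infty)$. Hence
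$$2\pi i\,w=G(\cdot+i0)-G(\cdot-i0)=0\quad\text{on }(0,T).$$
Since $R$ was arbitrary,
$$\langle u,\phi(|x|^2)\rangle=0\qquad\text{for all }\phi\in C_c^\infty((0,\infty)).\tag{7}$$

For every $\xi\in\mathbb R^n$, the pair $(e^{-ix\cdot\xi}P,\ e^{-ix\cdot\xi}h)$ also satisfies the hypotheses of the theorem. Applying (7) to this pair shows that the Fourier transform of $\phi(|x|^2)u$ vanishes. So $u=0$ off the origin. Since $u=0$ near the origin, the proof is complete. ∎

## 4. A local theorem without ellipticity

Write $x=(x',x_n)$. If $n=1$, all integrals over $x'$ are to be omitted. We first show that integrating an even kernel over a hyperplane leaves a single model singularity.

**Lemma 2.** *Let $B\in\Psi^{-m}_{\rm ev}$ near $0$, with kernel $K$, where $m>n$ and $m\notin2\mathbb Z$. Put $\nu=m-1$ and*
$$E(\sigma)=|\sigma|^\nu\quad(\nu\notin\mathbb Z),\qquad E(\sigma)=\log|\sigma|\quad(\nu\in2\mathbb Z).$$
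*For every sufficiently small $\delta>0$ there are functions $\kappa_0,\kappa_1$, analytic near $(0,0)\in\mathbb R\times\mathbb R^n$, such that for small $(t,y)$ with $t\ne y_n$,*
$$\kappa(t,y):=\int_{|x'|<\delta}K((x',t),y)\,dx'=\kappa_0(t,y)+\kappa_1(t,y)E(t-y_n).\tag{8}$$

*Proof.* Put $\sigma=t-y_n$. Note that $|\sigma|^\nu$ is analytic when $\nu$ is an even integer.

If $n=1$, then $K_j(y,\sigma)=K_j(y,1)\sigma^j|\sigma|^\nu$, and (8) follows from (P2).

Let $n\ge2$. Replacing the domain of integration by $|x'-y'|<\delta$ changes the integral by
$$\int_0^1\!\int_{|x'-\tau y'|=\delta}K((x',t),y)\,(y'\cdot\mathbf n)\,dS\,d\tau,$$
where $\mathbf n$ is the outer normal. This is analytic for small $(t,y)$, because $K$ is analytic off the diagonal. So it suffices to integrate the expansion (P2), with $z=(z',\sigma)$, over $|z'|<\delta$. The term $K_*$ gives an analytic function.

*The terms $K_j$.* For small $p$ write
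$$\int_{S^{n-2}}K_j(y,(\omega,p))\,d\omega=\sum_{l\ge0}c_{jl}(y)p^l.$$
By Cauchy's estimates, $|c_{jl}|\le C_1^{j+l+1}$ on a fixed complex neighbourhood of $y=0$. We take $C_1$ so large that the expansion holds for $|p|<1/C_1$. By parity, $c_{jl}=0$ unless $j-l$ is even.

Let $\Lambda=2C_1$, $\delta<1/C_1$ and $0<|\sigma|<\delta/\Lambda$. On the region $|z'|<\Lambda|\sigma|$, substitute $z'=\sigma\zeta$. Homogeneity and parity give the contribution
$$|\sigma|^\nu\sum_j\sigma^j\int_{|\zeta|<\Lambda}K_j(y,(\zeta,1))\,d\zeta.$$
The integrals are $O(C_2^j)$, uniformly for small complex $y$. So the sum is analytic near $(\sigma,y)=(0,0)$.

On the region $\Lambda|\sigma|<|z'|<\delta$, polar coordinates give
$$\sum_{j,l}c_{jl}(y)\sigma^l\int_{\Lambda|\sigma|}^\delta r^{\nu-1+j-l}\,dr
=\sum_{j,l}c_{jl}(y)\,\frac{\delta^{\nu+j-l}\sigma^l-\Lambda^{\nu+j-l}\sigma^j|\sigma|^\nu}{\nu+j-l}.$$
Both sums run over even $j-l$, which gives $\sigma^l|\sigma|^{j-l}=\sigma^j$. A term with $\nu+j-l=0$ is to be read as $c_{jl}(y)\sigma^l\log(\delta/(\Lambda|\sigma|))$. Such terms occur only when $\nu\in2\mathbb Z$.

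The other denominators are bounded away from zero. Since $C_1\delta<1$ and $C_1/\Lambda<1$, all the resulting power series converge for small complex $(\sigma,y)$. So this contribution has the form (8).

*The logarithmic term.* If $J\ne0$, then $m$ and $n$ are odd integers. Hence $n\ge3$ and $E=\log|\cdot|$. With $q=|z'|^2$, the contribution is $\int_0^{\delta^2}\ell\,\log(q+\sigma^2)\,dq$, where
$$\ell(y,q,\sigma)=\tfrac14q^{(n-3)/2}\int_{S^{n-2}}J(y,(\sqrt q\,\omega,\sigma))\,d\omega$$
is analytic near the origin. Write $\int_{-\sigma^2}^q\ell(y,q_1,\sigma)\,dq_1=(q+\sigma^2)\ell_1$, with $\ell_1$ analytic. Integration by parts turns the contribution into
$$\Big[(q+\sigma^2)\,\ell_1\log(q+\sigma^2)\Big]_{q=0}^{q=\delta^2}-\int_0^{\delta^2}\ell_1\,dq.$$
This also has the form (8). ∎

**Proposition 3.** *Let $U\subset\mathbb R^n$ be a neighbourhood of $0$, let $B\in\Psi^\lambda_{\rm ev}(U)$ with $\lambda\in\mathbb R\setminus2\mathbb Z$, and let $v\in\mathcal E'(U)$. Let $u$ be a distribution such that $u-Bv$ is analytic near $0$. Suppose that, near $0$, both $u$ and $v$ are supported in $\Pi=\{x_n\ge|x'|^2\}$. Then $u=0$ near $0$.*

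*Proof.* By (P1) we may cut off $u$ and $v$, and assume that both have compact support in $\Pi$. For entire $b$ define $\Phi_b\in\mathcal E'(\mathbb R)$ by
$$\langle\Phi_b,\phi\rangle=\langle u,\ b(x)\phi(x_n)\rangle.$$
It vanishes on $t<0$. In Steps 1 and 2 we fix $b$ and show that $\Phi_b$ also vanishes near $0$.

*Step 1: reduction to one variable.* Let $v$ have order $k$. Choose an integer $N\geq1$ with $m=2N-\lambda>n+k$. Composing a parametrix of $\Delta^N$ with $bB$ gives $B_1\in\Psi_{\rm ev}^{-m}$ such that $bu-\Delta^NB_1v$ is analytic near $0$. (Here we shrink the support of $v$ if necessary.)

Choose $\delta$ so small that Lemma 2 applies to $B_1$, and that $bu-\Delta^NB_1v$ is analytic near the disc $\Sigma=\{|x'|\le\delta,\ x_n=0\}$.

We have $\Pi\cap\Sigma=\{0\}$. So multiplying $v$ by a further cutoff, equal to $1$ near $0$, changes $B_1v$ by a function analytic near $\Sigma$. We may therefore assume that (8) holds for small $t$ and all $y$ near $\operatorname{supp}v$. Since the kernel of $B_1$ is $C^k$,
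$$I(t):=\int_{|x'|<\delta}B_1v(x',t)\,dx'=\langle v,\kappa(t,\cdot)\rangle.$$

The function $B_1v$ is analytic near the rim of $\Sigma$. Every term of $\Delta^N-\partial_n^{2N}$ contains an $x'$-derivative. By the divergence theorem, its integral over $|x'|<\delta$ is a boundary term, which is analytic in $t$. Also, $u$ is supported in $|x'|<\delta$ when $x_n<\delta^2$. Thus, near $t=0$,
$$\Phi_b=I^{(2N)}+e,\qquad e\ \text{analytic}.\tag{9}$$

*Step 2: boundary values.* According to the two cases of Lemma 2, let $\widetilde E(\zeta)=(-\zeta)^\nu$ or $\log(-\zeta)$. We use principal branches, so $\widetilde E$ is holomorphic off $[0,\infty)$. Since $\nu$ is not an odd integer, we can put $\alpha_\pm=(1+e^{\mp i\pi\nu})^{-1}$. Then
$$\alpha_++\alpha_-=1,\qquad E(\sigma)=\alpha_+\widetilde E(\sigma+i0)+\alpha_-\widetilde E(\sigma-i0).\tag{10}$$
For $\sigma<0$ the second identity follows from the first. For $\sigma>0$ the boundary values are $e^{\mp i\pi\nu}\sigma^\nu$ or $\log\sigma\mp i\pi$. In the power case use $\alpha_\pm e^{\mp i\pi\nu}=1-\alpha_\pm$. In the logarithmic case use $\alpha_\pm=\frac12$.

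Because $y_n\ge0$ on $\operatorname{supp}v$, the function
$$F(z)=\big\langle v(y),\ \kappa_0(z,y)+\kappa_1(z,y)\widetilde E(z-y_n)\big\rangle$$
is holomorphic in a slit disc $\{|z|<\varepsilon\}\setminus[0,\varepsilon)$. By (8) and (10),
$$I=\alpha_+F(\cdot+i0)+\alpha_-F(\cdot-i0)\quad\text{in distributions}.$$
To justify the limits, test against a function of $t$ and substitute $t=\sigma+y_n$. All $y$-derivatives then fall on smooth factors, while $\widetilde E(\sigma\pm i\eta)$ converges in $L^1_{\rm loc}$ as $\eta\downarrow0$.

Shrink $\varepsilon$ so that $e$ is holomorphic in the disc, and put $G=F^{(2N)}+e$. By (9) and $\alpha_++\alpha_-=1$,
$$\Phi_b=\alpha_+G(\cdot+i0)+\alpha_-G(\cdot-i0).$$
On $(-\varepsilon,0)$ this reads $0=G$. The slit disc is connected, so $G\equiv0$. Hence $\Phi_b=0$ on $(-\varepsilon,\varepsilon)$.

*Step 3: uniformity in $b$.* For $j\ge1$, the set $\{b:\Phi_b=0\text{ on }(-\infty,1/j)\}$ is a closed subspace of the Fréchet space of entire functions. By Step 2 these subspaces cover the space. By Baire's theorem, one of them is the whole space.

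For that $j$, take $b=e^{-ix\cdot\xi}$ with $\xi\in\mathbb R^n$ arbitrary. We find that $\phi(x_n)u$ has zero Fourier transform for every $\phi\in C_c^\infty((-\infty,1/j))$. So $u=0$ on $\{x_n<1/j\}$. ∎

## 5. Proofs of Theorems C and B

*Proof of Theorem C(a).* Choose analytic coordinates centred at $x_0$ in which $u=v=0$ near $0$ on $\{x_n<-C|x'|^2\}$. Replace $x_n$ by $x_n+(C+1)|x'|^2$. Then $u$ and $v$ are supported in $\Pi$ near $0$.

Let $A'\in\Psi^{-\mu}_{\rm ev}$ be a local parametrix of $A$. Let $\psi$ be a cutoff with small support, equal to $1$ near $0$. By (P1), $f-A'(\psi v)$ is analytic near $0$. Hence so is $u-PA'(\psi v)$.

If $2d$ is at least the order of $P$, then $PA'\in\Psi_{\rm ev}^{2d-\mu}$, and $2d-\mu\notin2\mathbb Z$. Proposition 3 gives $u=0$ near $0$. ∎

*Proof of Theorem C(b).* Let $F=\operatorname{supp}u\cup\operatorname{supp}v$, and let $(x_0,\xi_0)\in\mathcal N(F)$. By (a), $u=0$ near $x_0$. So near $x_0$ we have $F=\operatorname{supp}v$, and $Pf=h$ is analytic. By (H1) and (P1),
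$$(x_0,\xi_0)\in WF_A(v)\subset WF_A(f).$$
By (H2), $(x_0,\xi_0)\in\operatorname{Char}P$. Thus $\mathcal N(F)\subset\operatorname{Char}P$.

By (H3), all smooth functions vanishing on $\operatorname{Char}P$, and all their iterated brackets, vanish on $\mathcal N(F)$. The bracket condition forces $\mathcal N(F)=\emptyset$. So $F$ has no boundary point in $\Omega$. Since $\Omega$ is connected and $F\ne\Omega$, the set $F$ is empty. ∎

*Proof of Theorem B, case 1.* Put $f_1=Q(D)f\in\mathcal X_s$. Then $(-\Delta)^sf_1=0$ and $Lf_1=h$ in $V$.

Let $\Omega$ be any ball meeting $V$, and let $\chi\in C_c^\infty$ equal $1$ near $\overline\Omega$. By (3), $g=-(-\Delta)^s((1-\chi)f_1)$ is analytic in $\Omega$. Apply Theorem C(b) to $\chi f_1$, with the operators $A=(-\Delta)^s$ and $L$. It gives $(-\Delta)^sf_1=0$ in $\Omega$.

Since $\Omega$ was arbitrary, $|\xi|^{2s}Q(\xi)\hat f(\xi)=0$. As $\hat f\in L^1_{\rm loc}$ and $Q\ne0$ almost everywhere, $f=0$.

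For the last assertion of the theorem, let $L$ be elliptic. Then $Lf_1=h$ makes $f_1$ analytic in $V$, and hence $(-\Delta)^sf_1$ is analytic in $V$. If $(-\Delta)^sf$ vanishes to infinite order at a point of $V$, then so does $(-\Delta)^sf_1$. It therefore vanishes near that point, and the argument above applies.

*Case 2.* By Theorem A, $Pf=h$ on $\mathbb R^n$. Then $h$ is analytic with compact support, so $h=0$. If $f\ne0$, let $x_0$ maximize $x\cdot\xi_0$ on $\operatorname{supp}f$. By (H1) and (H2), $(x_0,\xi_0)\in\operatorname{Char}P$, a contradiction. ∎

## 6. Proof of Theorem D

For a unit vector $\theta$ let
$$H_\theta f(x)=\operatorname{p.v.}\int_{\mathbb R} f(x+r\theta)\,\frac{dr}r.$$
This is the Fourier multiplier $i\pi\operatorname{sgn}(\theta\cdot\xi)$. We first show that $H_\theta f=0$ in $V$.

Choose a unit vector $e\perp\theta$ and put $\omega(\phi)=e\cos\phi+\theta\sin\phi$. For $f\in C_c^\infty$,
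$$\int_{-\pi/2}^{\pi/2}\omega'(\phi)\cdot\nabla_x\int_{\mathbb R}f(x+r\omega(\phi))\,dr\,d\phi
=\int_{\mathbb R}\frac{f(x+r\theta)-f(x-r\theta)}r\,dr=2H_\theta f(x).$$
The left side vanishes in $V$ if all integrals over lines meeting $V$ vanish.

For a distribution $f$, mollify at scale $\varepsilon$. The mollified function has zero integrals over the lines meeting $\{x:\operatorname{dist}(x,V^c)>\varepsilon\}$. Letting $\varepsilon\to0$ gives $H_\theta f=0$ in $V$.

Now put $f_\pm=f\pm(i\pi)^{-1}H_\theta f$, and $u_\pm=Pf_\pm-h$ on $\Omega$. Then $u_\pm=0$ in $V$. The Fourier transform of $f_\pm$ is supported in $\{\pm\theta\cdot\xi\ge0\}$. By (H4),
$$WF_A(u_\pm)\subset\{\pm\theta\cdot\xi\ge0\}.$$

Normal sets are symmetric under $\xi\mapsto-\xi$. So (H1) gives $\theta\cdot\xi=0$ on $\mathcal N(\operatorname{supp}u_\pm)$. By (H3) and the convexity of $\Omega$, both $u_\pm$ vanish on $(V+\mathbb R\theta)\cap\Omega$. So does $Pf-h=\frac12(u_++u_-)$.

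These sets cover $\Omega$ as $\theta$ varies, so $Pf=h$ in $\Omega$. Finally, $h$ is analytic with compact support in $\Omega$, so $h=0$. ∎

## 7. Limits of the results

Let $0<s<1$ and $f_0=(1-|x|^2)_+^{s-1}$. This function belongs to $\mathcal X_s$, and $(-\Delta)^sf_0=0$ in the unit ball [Dy].

**A condition on $P$ is needed in Theorem B.** In the unit ball, $(1-|x|^2)^2\Delta f_0/f_0$ equals a polynomial $q$. The operator $P=(1-|x|^2)^2\Delta-q$ has polynomial coefficients and is elliptic off the unit sphere. It satisfies (1) with $f=f_0\neq0$ and $h=0$. So Theorem IM is false as stated for polynomial coefficients, and the conclusion of Theorem A cannot be strengthened to $f=0$.

**Analytic cannot be replaced by smooth.** Let $\chi$ be a cutoff supported in the open unit ball and equal to $1$ on a smaller ball $V$. The operator $P=\Delta-\chi\,\Delta f_0/f_0$ is elliptic with smooth coefficients, and $Pf_0=0$ in $V$. But $Pf_0\not\equiv0$, because $f_0$ is not smooth. The choice $P=1$, $h=\chi f_0$ shows the same for the right-hand side.

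I do not know whether Theorem A holds for every operator with merely analytic coefficients when $n\ge2$. Theorem C gives this locally, and globally under the bracket condition. Theorem D gives it for X-ray data.
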